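\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
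\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Tameness of Anosov Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any algebraic subgroup of a real or complex reductive group $G$, and let $\Gamma$ act on $G/H$
through an Anosov representation. Under a condition on limit cones, we compactify $\Gamma\backslash G/H$ by
means of a domain of discontinuity in an equivariant compactification of $G/H$. It follows that the quotient
is tame and that small deformations do not change its diffeomorphism type. In particular, this applies to all
sharp Borel Anosov actions of non-elementary groups and, for semisimple $G$ and reductive $H$ of corank one,
to all their sharp undistorted actions.
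\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Conventions}

The ground field $\K$ is $\R$ or $\C$. Let $\bG$ be a connected linear algebraic group over $\K$, and let $\bH$
be an algebraic subgroup, which need not be reductive or connected. Set $G=\bG(\K)$, $H=\bH(\K)$ and $X=G/H$.
Points of $X$ are cosets, so it makes sense to write $g\in x$ for $g\in G$ and $x\in X$.

\medskip

For $\K=\R$, an \emph{equivariant compactification} of $X$ is a compact analytic manifold with corners, acted on
by $G$, whose interior is $X$. For $\K=\C$, it is a smooth projective $G$-variety in which $X$ is the complement
of a normal crossings divisor. A manifold is \emph{tame} if it is diffeomorphic to the interior of a compact
manifold with boundary.

\medskip

The letter $\Gamma$ stands for a finitely generated group, with word length $|\cdot|$. A function $f$ on $\Gamma$
\emph{grows linearly} if $f(\gamma)\ge c|\gamma|-C$ for some $c,C>0$.

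\ssec{Posing the problem}

\sssec{}

Suppose that $\bG$ is reductive. Let $\mu:G\to\fa^+$ be the Cartan projection, $\Delta$ the set of simple
restricted roots, and $W$ the Weyl group. The \emph{limit cone} $\CL_S$ of a subgroup $S\subset G$ is the set of
limits of sequences $t_n\mu(s_n)$, where $s_n\in S$ and $t_n\to 0^+$. For $\rho:\Gamma\to G$ we write $\CL_\rho$ for
$\CL_{\rho(\Gamma)}$.

\medskip

A homomorphism $\rho$ with finite kernel and discrete image is \emph{sharp} if $\CL_\rho\cap\CL_H=\{0\}$, see
\cite{KK,KT}. By the criterion of Benoist and Kobayashi \cite{Be1,Ko}, $\Gamma$ then acts properly on $X$. The
quotient $\Gamma\backslash X$ is called a \emph{Clifford--Klein form}.

\sssec{}

For a non-empty $\Theta\subset\Delta$, one says that $\rho$ is \emph{$\Theta$-Anosov} if $\alpha\circ\mu\circ\rho$ grows
linearly for every $\alpha\in\Theta$, and \emph{Borel Anosov} if this holds for $\Theta=\Delta$. By \cite{KLP2,BPS},
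this agrees with the original definition of \cite{La,GW}.

\medskip

Anosov representations are a principal source of Clifford--Klein forms. For example, Gu\'eritaud, Guichard, Kassel
and Wienhard proved in \cite[Corollary 1.9]{GGKW1} that all $\Theta$-Anosov representations are sharp as soon as
\begin{equation} \label{e:walls}
\mu(H)\subset\bigcup_{\alpha\in\Theta}\ker\alpha .
\end{equation}
These quotients are rarely compact. The case of convex cocompact Kleinian groups suggests two questions about
their behavior at infinity.

\begin{quest} \label{q:1}
Is $\Gamma\backslash X$ tame when $\Gamma$ is torsion-free?
\end{quest}

\begin{quest} \label{q:2}
Is there an equivariant compactification $\ol X$ and an open subset $X\subset\Omega\subset\ol X$ on which $\Gamma$
acts properly and cocompactly?
\end{quest}

Positive answers were known for Riemannian symmetric spaces and for a list of other examples, see
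Sect.~\ref{ss:earlier}. To our knowledge, both questions were open in general, even under assumption \eqref{e:walls}.

\begin{rem}
There are two difficulties. In general $X$ has no invariant Riemannian metric, so neither Dirichlet domains nor
horofunctions are available. Moreover, $X$ need not be spherical, so there is no finite set of relative positions
between a point of $X$ and a flag, and no obvious candidate for $\ol X$.
\end{rem}

\begin{rem} \label{r:product}
The Anosov property has to be tied to $H$ in some way. Indeed, take $G=G_1\times G_2$ and $H=G_1\times K_2$, with
$K_2\subset G_2$ maximal compact. If $\rho_1$ is Anosov, then so is $(\rho_1,\rho_2)$ for \emph{any} discrete faithful
$\rho_2$. The quotient is $\rho_2(\Gamma)\backslash G_2/K_2$, about which $\rho_1$ gives no geometric information.
\end{rem}

\ssec{Statement of the results}

\sssec{}

Let $W_\Theta\subset W$ be generated by the reflections in the simple roots that do \emph{not} belong to $\Theta$.

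\begin{thm} \label{t:intro}
Let $\bG$ be reductive, and let $\rho:\Gamma\to G$ be a $\Theta$-Anosov representation such that
\begin{equation} \label{e:cone}
\Conv(W_\Theta\cdot\CL_\rho)\cap\CL_H=\{0\}.
\end{equation}

\noindent{\em(i)} There exist an equivariant compactification $\ol X$ and a $\Gamma$-invariant open subset
$X\subset\Omega\subset\ol X$ on which $\Gamma$ acts properly and cocompactly.

\smallskip

\noindent{\em(ii)} If $\Gamma$ is torsion-free, then $\Gamma\backslash X$ is tame.

\smallskip

\noindent{\em(iii)} For every $\rho'\in\Hom(\Gamma,G)$ close enough to $\rho$, the actions of $\Gamma$ via $\rho$ and
$\rho'$ are conjugate by a diffeomorphism of $X$.
\end{thm}

For $\K=\C$ and torsion-free $\Gamma$, point (i) exhibits $\Gamma\backslash X$ as the complement of a normal crossings
divisor in a compact complex manifold.

\begin{cor} \label{c:cases}
Conclusions {\em(i)--(iii)} hold in each of the following situations.

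\smallskip

\noindent{\em(a)} $\rho$ is $\Theta$-Anosov and $H$ satisfies \eqref{e:walls}.

\smallskip

\noindent{\em(b)} $\rho$ is Borel Anosov and sharp, and $\Gamma$ is not virtually cyclic.

\smallskip

\noindent{\em(c)} $\bG$ is semisimple, $\bH$ is reductive with $\rk_\K\bH=\rk_\K\bG-1$, the homomorphism $\rho$ is a sharp
quasi-isometric embedding, and $\Gamma$ is not virtually cyclic.
\end{cor}

Point (iii) can be used to identify the quotient. Here is an example.

\begin{cor} \label{c:Hitchin}
Let $S$ be a closed oriented hyperbolic surface, and let $\rho:\pi_1(S)\to SL_n(\R)$ be a Hitchin representation. Let
$H$ be $SL_m(\R)$ with $m\le n-2$, or $SO(p,n-p)$ with $|n-2p|\ge2$. Then $\pi_1(S)\backslash SL_n(\R)/H$ is tame, and is
a smooth fiber bundle over $S$.
\end{cor}

\sssec{}

We make no claim about proper actions that are not sharp, or about the situation of Remark~\ref{r:product} in
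general. Also, our $\ol X$ comes from resolution of singularities, and is not explicit.

\ssec{Relation to earlier work} \label{ss:earlier}

\sssec{}

The closest work is \cite{GGKW2}. Gu\'eritaud, Guichard, Kassel and Wienhard construct explicit compactifications,
and prove tameness, for quotients of group manifolds of classical groups, of the pseudo-Riemannian hyperbolic
spaces, of $G$ itself, and of several further families such as $O(2p,2q)/U(p,q)$. In each case they realize $X$ as
an orbit in a flag variety of a larger group, inside one of the cocompact domains of Guichard and Wienhard
\cite{GW}. The case $X=G=SL_2(\C)$ goes back to Guillot \cite{Gu}.

\medskip

For Riemannian symmetric spaces, both questions were answered by Kapovich and Leeb \cite{KL}; see also \cite{GKW}.
Carvajales and Stecker \cite{CS} construct domains of proper discontinuity in homogeneous spaces with finitely many
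orbits of a parabolic subgroup; these domains are not cocompact in general. The analog of the fibration in
Corollary~\ref{c:Hitchin} for cocompact domains in flag varieties is proved in \cite{AMTW}.

\sssec{}

The device of expressing sharpness as an Anosov property in an auxiliary linear representation is taken from
\cite{GGKW1} and from Kassel and Tholozan \cite{KT}. In particular, the fact that the representations in
Corollary~\ref{c:cases}(c) are Anosov is due to \cite{KT} and to Davalo and Riestenberg \cite{DR}.

\ssec{Method of proof}

\sssec{}

To a point $x\in X$ and a suitable pair $p,q\in G$ we attach a number $\tau_x(p,q)=\tau_x(q,p)^{-1}$. The inequality
$\tau_x(p,q)>1$ should be read as ``when one walks from $p$ to $q$, the point $x$ lies ahead.'' The function $\tau$ is
semialgebraic, and it decays exponentially along geodesics of $\Gamma$. So every $x$ orients the long segments of
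$\Gamma$, and this orientation has a coarsely unique sink. The points whose sink is $1\in\Gamma$ form a
semialgebraic fundamental set.

\medskip

We then choose $\ol X$ so that each of its boundary points still orients a \emph{generic} pair $(p,q)$. The translates
of the closure of the fundamental set make up the domain $\Omega$.

\sssec{}

Several ingredients have precedents. Cutting the dynamics into an attracting and a repelling half is the principle
behind the cross-sections of \cite{BS} and the balanced thickenings of \cite{KLP1}. Our straight sequences are a
variant of those of \cite{KLP3}, phrased in terms of invariant cones as in \cite{BPS}. Generic translates are a
standard tool in the theory of equivariant embeddings \cite{LV}.

\ssec{Recollections on projective Anosov representations}

\sssec{}

Let $E$ be an algebraic representation of $\bG$ over $\K$, with $\dim E\ge2$, equipped with a Euclidean or Hermitian
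norm. For $g\in G$, let $\sigma_1\ge\sigma_2$ be its two largest singular values on $E$, and set
$$\gap(g):=\sigma_1/\sigma_2=\|g\|^2/\|\wedge^2g\|.$$
Multiplication by a fixed element of $G$ changes the gap by a bounded factor. We call $\rho:\Gamma\to G$
\emph{$E$-Anosov} if $\log\gap(\rho(\gamma))$ grows linearly. In this case $\Gamma$ is word hyperbolic, see
\cite{KLP2} or \cite[Theorem 3.2]{BPS}.\footnote{For $\K=\C$ we apply \cite{BPS} to the underlying real
representation, which has a gap of index $2$.}

\sssec{}

Set $d(p,q)=|p^{-1}q|$ and $(a|b)_o=\frac12(d(o,a)+d(o,b)-d(a,b))$. Hyperbolicity means that there is a $\delta\ge1$
such that
\begin{equation} \label{e:hyp}
(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-\delta \quad\text{for all } a,b,c,o\in\Gamma.
\end{equation}
By the triangle inequality, $(a|b)_o$ does not increase if $a$ is replaced by a point on a geodesic from $o$ to $a$.

\begin{lem} \label{l:mult}
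Let $\rho$ be $E$-Anosov. For every $C$ there is an $\epsilon>0$ such that $(p|r)_q\le C$ implies
$$\|\rho(p^{-1}r)\|\ge\epsilon\,\|\rho(p^{-1}q)\|\,\|\rho(q^{-1}r)\|.$$
\end{lem}

\begin{proof}
The point $q$ is at bounded distance from a geodesic joining $p$ and $r$. So we may assume that it lies on this
geodesic, and that it is far from both ends. Set $a=\rho(p^{-1}q)$ and $b=\rho(q^{-1}r)$. By \cite[Lemma 2.5]{BPS},
the angle $\theta$ between the longest axis of $b(\text{unit ball})$ and the hyperplane least expanded by $a$ is bounded
away from $0$. Finally, $\|ab\|\ge\sin\theta\cdot\|a\|\,\|b\|$.
\end{proof}

\ssec{Organization of the article}

Sect.~\ref{s:statement} contains a linear form of the main result, Theorem~\ref{t:main}, together with the deduction of
everything stated above. The fundamental set is built in Sect.~\ref{s:fund} and the compactification in
Sect.~\ref{s:comp}. The proof of Theorem~\ref{t:main} is finished in Sect.~\ref{s:verif}. For $\K=\C$ one step needs a
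separate argument, which is given in Appendix~\ref{s:complex}.

\section{The statement} \label{s:statement}

\ssec{The linear form of the theorem}

In the next theorem $\bG$ is not assumed reductive.

\begin{thm} \label{t:main}
Let $E$ be a representation of $\bG$ such that the function $\gap$ is bounded on $H$. Then there is an equivariant
compactification $\ol X$ with the following property: for every $\Gamma$ and every $E$-Anosov $\rho:\Gamma\to G$,
conclusions {\em(i)--(iii)} of Theorem~\ref{t:intro} hold with this $\ol X$.
\end{thm}

In the rest of this section we take Theorem~\ref{t:main} for granted, and assume that $\bG$ is reductive.

\ssec{Deduction of Theorem~\ref{t:intro}}

\sssec{} \label{sss:Tits}

We use the following standard facts, see \cite{Ti} and \cite[Sect.~2]{Be2}. After multiplication by a sufficiently
divisible integer, any rational dominant $\chi\in\fa^*$ is the highest weight of an irreducible representation $E_\chi$
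over $\K$ whose highest weight space is a line. For a suitable norm on $E_\chi$ one has
\begin{equation} \label{e:Tits}
\log\|g\|=\chi(\mu(g)),\qquad
\log\gap(g)=\min\{\alpha(\mu(g))\mid\alpha\in\Delta,\ \langle\chi,\alpha^\vee\rangle>0\},
\end{equation}
the second formula being for $\dim E_\chi\ge2$.

\medskip

Let $\omega$ be the sum of the positive roots outside the span of $\Delta\setminus\Theta$. It is $W_\Theta$-invariant, and
for $\alpha\in\Theta$ we have $\langle\omega,\alpha^\vee\rangle>0$ and $\omega\ge\alpha$ on $\fa^+$.

\medskip

Note also that if $\|\mu\circ\rho\|$ grows linearly and $\ell\in\fa^*$, then $\ell\circ\mu\circ\rho$ grows linearly if and only
if $\ell>0$ on $\CL_\rho\setminus\{0\}$.

\sssec{}

Set $\CC=\Conv(W_\Theta\cdot\CL_\rho)$. The form $\omega$ is positive on $W_\Theta\cdot\CL_\rho\setminus\{0\}$, so $\CC$ is the
cone over a compact convex subset of $\{\omega=1\}$.

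\medskip

Let $v\in\CL_H\setminus\{0\}$. By \eqref{e:cone}, there is a rational $\ell\in\fa^*$ with $\ell(v)>0$ and $\ell<0$ on
$\CC\setminus\{0\}$. Replace $\ell$ by its $W_\Theta$-conjugate that is dominant with respect to $\Delta\setminus\Theta$. Both
inequalities survive, because $v\in\fa^+$ and $\CC$ is $W_\Theta$-invariant. By compactness, we can choose finitely many
such forms $\ell_i$ with $\max_i\ell_i>0$ on $\CL_H\setminus\{0\}$. Then $\max_i\ell_i(\mu(h))>0$ for all $h\in H$ outside a
compact set.

\sssec{}

For a large integer $n$, all the forms $n\omega+\ell_i$ are dominant. After multiplying $n$ and the $\ell_i$ by a common
integer, we can set
$$E:=E_{n\omega}\oplus\bigoplus_i\,(E_{n\omega+\ell_i})^{\oplus2}.$$

For $h\in H$ outside a compact set, the largest singular value is attained on one of the doubled summands, so
$\gap(h)=1$. For all but finitely many $\gamma\in\Gamma$ it is attained on $E_{n\omega}$. By \eqref{e:Tits},
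$\log\gap(\rho(\gamma))$ is then the minimum of the numbers $\alpha(\mu(\rho(\gamma)))$, $\alpha\in\Theta$, and
$-\ell_i(\mu(\rho(\gamma)))$, all of which grow linearly. Thus Theorem~\ref{t:main} applies. \qed

\ssec{Deduction of the corollaries}

\sssec{Proof of Corollary~\ref{c:cases}(a)}

Apply Theorem~\ref{t:main} to $E=E_{n\omega}$, using \eqref{e:Tits}. \qed

\sssec{Proof of Corollary~\ref{c:cases}(b)}

Here $W_\Theta$ is trivial, so it is enough to know that $\CL_\rho$ is convex. For Zariski dense groups this is a theorem
of Benoist \cite{Be2}; let us check it in our setting.

\medskip

Since $\Gamma$ is hyperbolic and non-elementary, there is an $R$ such that for all $\gamma,\gamma'$ one can find $f$ with
$|f|\le R$ and $|\gamma f\gamma'|\ge|\gamma|+|\gamma'|-R$, see \cite{AL}. Then $(1|\gamma f\gamma')_\gamma\le R$. Apply
Lemma~\ref{l:mult} to $E_\chi$, for $\chi$ in a basis of $\fa^*$ consisting of regular dominant weights. We get
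$$\mu(\rho(\gamma f\gamma'))=\mu(\rho(\gamma))+\mu(\rho(\gamma'))+O(1).$$
Hence, for $a,a'\in\mu(\rho(\Gamma))$ and integers $k,k'\ge1$, the vector $ka+k'a'$ is within $O(k+k')$ of
$\mu(\rho(\Gamma))$. Given non-zero $v,v'\in\CL_\rho$, let $a,a'$ tend to infinity in the directions of $v,v'$, and choose
$k,k'$ with $k\|a\|/(k'\|a'\|)\to\|v\|/\|v'\|$. This shows that $v+v'\in\CL_\rho$. \qed

\sssec{Proof of Corollary~\ref{c:cases}(c)}

We have $\CL_H=\fa^+\cap W\cdot\fa_H$ for a hyperplane $\fa_H\subset\fa$. The main theorem of \cite{Ka} says that if a
discrete group, neither torsion nor virtually cyclic, acts properly on $X$, then the Cartan projections of all but
finitely many of its elements lie in one connected component of $\fa^+\setminus\CL_H$. This applies to $\rho(\Gamma)$,
since an infinite finitely generated linear group is not torsion. By sharpness,
$\CL_\rho\setminus\{0\}\subset\fa^+\cap\mathfrak C$, where $\mathfrak C$ is an open chamber of the arrangement $W\cdot\fa_H$.

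\medskip

Let $\Theta$ be the set of simple roots that vanish nowhere on $\fa^+\cap\mathfrak C$. The reflection in any other simple
root fixes a point of $\mathfrak C$, so $W_\Theta$ preserves $\mathfrak C$. Since $\mathfrak C$ is convex, \eqref{e:cone}
holds. The set $\Theta$ is non-empty, because a non-empty $W$-invariant convex set contains $0$. Finally, $\rho$ is
$\Theta$-Anosov by the last observation of Sect.~\ref{sss:Tits}. \qed

\sssec{Proof of Corollary~\ref{c:Hitchin}}

Every element of $H$ has $1$ as a multiple singular value, so \eqref{e:walls} holds with $\Theta=\Delta$. Hitchin
representations are Borel Anosov \cite{La}, so Corollary~\ref{c:cases}(a) applies to all of them. By (iii), we may
deform $\rho$ to a Fuchsian representation followed by the irreducible homomorphism $SL_2(\R)\to SL_n(\R)$. The group
$SL_2(\R)$ acts properly on $X$ by \cite{Be1,Ko}. So, by \cite{Ab}, there is a smooth equivariant map
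$X\to SL_2(\R)/SO(2)$. Such a map is a fiber bundle, and it descends to the quotients by $\pi_1(S)$. \qed

\section{Proof of Theorem~\ref{t:main}: constructing a fundamental set} \label{s:fund}

From now on, $E$ is as in Theorem~\ref{t:main}.

\ssec{The function $\tau$}

\sssec{}

For a non-zero $\phi\in E^*$ and $g\in G$ we abbreviate $\phi\circ g$ to $\phi g$. For $p,q\in G$ set
$$c_\phi(p,q):=\frac{\|\phi q\|^2}{\|\phi p\|^2\cdot\|\wedge^2(p^{-1}q)\|}.$$
This depends only on the class of $\phi$ in $\PP(E^*)$, and the maximum over $\phi$ is $\gap(p^{-1}q)$. We have
$c_\phi(gp,gq)=c_{\phi g}(p,q)$. Since the operator norm on $\wedge^2E$ is submultiplicative,
$c_\phi(p,r)\ge c_\phi(p,q)\,c_\phi(q,r)$.

\medskip

For $x\in X$ set
$$c_\phi(p,x):=\sup_{g\in x}\,c_\phi(p,g).$$
For fixed $p$ and $x$, this function of $\phi$ is bounded away from $0$. It is also bounded above, since the gap is
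bounded on the coset $p^{-1}x$. This is the only use of the assumption on $H$. We have
\begin{equation} \label{e:reverse}
c_\phi(p,x)\ge c_\phi(p,q)\,c_\phi(q,x).
\end{equation}

\sssec{}

Call $(p,q)\in G\times G$ an \emph{edge} if $\gap(p^{-1}q)>2$ and $\gap(q^{-1}p)>2$. For an edge, the sets
$$\CK(p,q):=\{\phi\in\PP(E^*)\mid c_\phi(p,q)\ge2\},\qquad \CK^\circ(p,q):=\{\phi\in\PP(E^*)\mid c_\phi(p,q)>2\}$$
are non-empty; the first is compact and the second is open. Define positive real numbers
$$T_x(p,q):=\inf_{\phi\in\CK(p,q)}c_\phi(p,x),\qquad \tau_x(p,q):=\frac{T_x(p,q)}{T_x(q,p)}.$$

Clearly, $\tau_x(q,p)=\tau_x(p,q)^{-1}$ and $\tau_{gx}(gp,gq)=\tau_x(p,q)$. By the Tarski--Seidenberg theorem, $\tau$ is a
semialgebraic function of $(p,q,x)$. We will not need any continuity properties of it.

\ssec{Straight sequences}

\begin{defn}
A finite sequence in $G$ is \emph{straight} if any two consecutive terms form an edge, and any three consecutive terms
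$p,q,r$ satisfy
$$\CK(p,q)\subset\CK^\circ(q,r)\quad\text{and}\quad\CK(r,q)\subset\CK^\circ(q,p).$$
\end{defn}

Straightness is preserved by left translation and by reversal. It is an open condition, since $\PP(E^*)$ is compact.

\begin{lem} \label{l:monotone}
If $p,q,r$ is straight, then $\tau_x(p,q)\ge4\,\tau_x(q,r)$ for all $x\in X$.
\end{lem}

\begin{proof}
For $\phi\in\CK(p,q)$, inequality \eqref{e:reverse} gives $c_\phi(p,x)\ge2c_\phi(q,x)\ge2T_x(q,r)$. So
$T_x(p,q)\ge2T_x(q,r)$. By symmetry, $T_x(r,q)\ge2T_x(q,p)$.
\end{proof}

\begin{lem} \label{l:cones}
For every $\epsilon>0$ there is an $R>2$ with the following property: if $a,b\in G$ have gap at least $R$ and
$\|ab\|\ge\epsilon\|a\|\,\|b\|$, then $\CK(1,a)\subset\CK^\circ(a,ab)$.
\end{lem}

\begin{proof}
Set $\eta=R^{-1/2}$, and let $\sigma_1,\sigma_2$ be the two largest singular values of $a$. There is a unit covector $\xi$
such that for every $\phi\in E^*$,
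$$\phi a=t\xi+\psi,\qquad |t|\le\sigma_1\|\phi\|,\quad\|\psi\|\le\sigma_2\|\phi\|.$$
Hence $\|ab\|\le\sigma_1\|\xi b\|+\sigma_2\|b\|$, and so $\|\xi b\|\ge(\epsilon-\eta^2)\|b\|$.

\medskip

Let $\phi\in\CK(1,a)$, normalized by $\|\phi a\|=1$. Then $\|\phi\|^2\le(\sigma_1\sigma_2)^{-1}$, so $\|\psi\|\le\eta$ and
$|t|\ge1-\eta$. For large $R$ we obtain
$$\|\phi ab\|\ge\big((1-\eta)(\epsilon-\eta^2)-\eta\big)\|b\|\ge\epsilon\|b\|/2,$$
and therefore $c_\phi(a,ab)\ge\epsilon^2R/4>2$.
\end{proof}

\sssec{}

Let $\Gamma$ be hyperbolic, with $\delta$ as in \eqref{e:hyp}, and let $N\ge2\delta$ be an integer. A \emph{chain} is a
sequence $p_0,\dots,p_m$ in $\Gamma$ with
$$N\le d(p_i,p_{i+1})\le2N,\qquad(p_{i-1}|p_{i+1})_{p_i}\le\delta.$$
Every geodesic of length at least $N$ can be subdivided into a chain.

\medskip

Call $\rho:\Gamma\to G$ \emph{$N$-straight} if it takes chains to straight sequences. Up to translation there are finitely
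many chains with two or three terms, so the $N$-straight homomorphisms form an open subset of $\Hom(\Gamma,G)$.
Lemmas~\ref{l:mult} and \ref{l:cones}, applied to a chain $p,q,r$ and to its reverse, give:

\begin{cor} \label{c:straight}
An $E$-Anosov homomorphism is $N$-straight for all large $N$.
\end{cor}

\ssec{The sets $D_k$}

\sssec{}

Fix an $N$-straight $\rho$, and omit it from the notation. A \emph{$k$-path} is a sequence $p_0,\dots,p_{k+1}$ in $\Gamma$
with $d(p_i,p_j)=N|i-j|$. It is a chain. For $k\ge0$ set
$$D_k:=\{x\in X\mid\tau_x(p_k,p_{k+1})\le1\text{ for every $k$-path with }p_0=1\}.$$
This set is semialgebraic. Its translate $\gamma D_k$ has the same description with $p_0=\gamma$.

\medskip

By Lemma~\ref{l:monotone}, $D_k\subset D_{k+1}$. The union of the $D_k$ is $X$, because for $p_0=1$ we have
$$\tau_x(p_k,p_{k+1})\le4^{-k}\max_{|s|=N}\tau_x(1,s).$$

\begin{prop} \label{p:fund} \hfill

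\smallskip

\noindent{\em(i)} If $|\gamma|\ge(2k+3)N$, then $D_k\cap\gamma D_k=\emptyset$.

\smallskip

\noindent{\em(ii)} $\Gamma\cdot D_4=X$.
\end{prop}

\sssec{Proof of (i)}

On a geodesic from $1$ to $\gamma$, let $q,r$ be the points at distance $kN$, $(k+1)N$ from $1$, and let $q',r'$ be the
points at distance $kN$, $(k+1)N$ from $\gamma$. Since $d(r,r')\ge N$, there is a chain $q,r,\dots,r',q'$. For
$x\in D_k\cap\gamma D_k$, Lemma~\ref{l:monotone} would give
$$1\ge\tau_x(q,r)>\tau_x(r',q')=\tau_x(q',r')^{-1}\ge1,$$
which is absurd. \qed

\sssec{Proof of (ii)}

Let $x\in X$. We may assume that $x\notin D_0$. Let $k$ be the largest integer with $x\notin D_k$. Choose a $k$-path that
starts at $1$ and whose last two terms $q,r$ satisfy $\tau_x(q,r)>1$. We claim that $x\in qD_4$.

\medskip

If not, there is a $4$-path $q=p_0,\dots,p_5$ with $\tau_x(p_4,p_5)>1$. Since $(1|r)_q=0$, inequality \eqref{e:hyp} leaves
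two possibilities.

\medskip

\noindent{\it Case 1: $(r|p_4)_q\le\delta$.} Then $(r|p_1)_q\le\delta$, so $r,q,p_1,\dots,p_5$ is a chain. By
Lemma~\ref{l:monotone}, $\tau_x(r,q)>1$. This contradicts $\tau_x(q,r)>1$.

\medskip

\noindent{\it Case 2: $(1|p_4)_q\le\delta$.} Since $2\delta\le N$, we have $(k+3)N\le|p_4|\le(k+4)N$. Furthermore,
$(1|q)_{p_4}\ge4N-\delta>\delta$ and $(q|p_5)_{p_4}=0$, so \eqref{e:hyp} gives $(1|p_5)_{p_4}\le\delta$.

\medskip

On a geodesic from $1$ to $p_4$, let $q',r'$ be the points at distance $(k+1)N$, $(k+2)N$ from $1$. Then
$N\le d(r',p_4)\le2N$ and $(r'|p_5)_{p_4}\le\delta$, so $q',r',p_4,p_5$ is a chain. By Lemma~\ref{l:monotone},
$\tau_x(q',r')>1$. Thus $x\notin D_{k+1}$, contrary to the choice of $k$. \qed

\section{Proof of Theorem~\ref{t:main}: constructing the compactification} \label{s:comp}

No discrete group appears in this section.

\ssec{Adapted compactifications}

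\begin{defn}
An equivariant compactification $\ol X$ is \emph{adapted} if there do not exist a straight sequence $g_0,\dots,g_5$ and
sequences $x_n,y_n\in X$, converging to the same point of $\ol X$, such that
$$\tau_{x_n}(g_0,g_1)\le1\ \text{ for all } n,\qquad\tau_{y_n}(g_4,g_5)\to\infty.$$
\end{defn}

\begin{prop} \label{p:adapted}
An adapted compactification exists.
\end{prop}

We prove this below for $\K=\R$, and in Appendix~\ref{s:complex} for $\K=\C$. Both proofs use the following construction.

\sssec{} \label{sss:resolve}

By Chevalley's theorem, $\bX:=\bG/\bH$ is an orbit in $\PP(V)$ for some representation $V$. Suppose we are given finitely
many equivariant homogeneous polynomial maps $Q_i:V\to M_i$ to finite-dimensional representations, none of which
vanishes identically on the cone over $\bX$. By transitivity, they vanish at no non-zero point of this cone. So they define
equivariant morphisms $e_i:\bX\to\PP(M_i)$.

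\medskip

Take the closure of $\bX$ in $\PP(V)\times\prod_i\PP(M_i)$. Apply functorial, hence equivariant, resolution of
singularities and principalization \cite[Ch.~3]{Kol}. We obtain a smooth projective $\bG$-variety $\bY$ over $\K$, in
which $\bX$ is the complement of a divisor with simple normal crossings, and to which all the $e_i$ extend.

\ssec{Proof of Proposition~\ref{p:adapted} for $\K=\R$}

\sssec{}

Consider the set of $(a,x)\in G\times X$ such that $(1,a)$ is an edge and $\tau_x(1,a)\le1$. It is semialgebraic. So
membership of $(a,[v])$ in it is determined by the signs of finitely many regular functions $P_i(a,v)$ on
$\bG\times V$, each homogeneous of \emph{even} degree in $v$. Define
$$Q_i:V\to\R[\bG\times\bG],\qquad Q_i(v)(p,q):=P_i(p^{-1}q,\,p^{-1}v).$$
The map $Q_i$ is equivariant for the diagonal action by left translations, and takes values in a finite-dimensional
subrepresentation $M_i$.

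\medskip

For an edge $(p,q)$ and $x=[v]\in X$, the signs of the numbers $Q_i(v)(p,q)$ determine whether $\tau_x(p,q)\le1$. This
remains true after discarding the $Q_i$ that vanish identically on the cone over $\bX$. Apply Sect.~\ref{sss:resolve} to
the remaining ones.

\sssec{}

Cut the manifold $\bY(\R)$ along the boundary divisor. That is, in a chart where the divisor is $y_1\cdots y_j=0$, take the
disjoint union of the $2^j$ closed orthants. The result is a compact analytic manifold with corners, acted on by $G$, with
interior $\bX(\R)$. The orbit $X$ is open and closed in $\bX(\R)$, so its closure $\ol X$ is a union of connected
components. It is an equivariant compactification.

\medskip

Since $Q_i$ has even degree, $e_i|_X$ lifts to a continuous map
$$\tilde e_i:X\to(M_i\setminus\{0\})/\R_{>0},\qquad[v]\mapsto\R_{>0}\cdot Q_i(v).$$
The target is a double cover of $\PP(M_i)$, and every point of $\ol X$ has arbitrarily small neighborhoods whose
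intersection with $X$ is connected. Hence $\tilde e_i$ extends continuously to $\ol X$.

\sssec{}

Let $g_0,\dots,g_5$ be straight, let $x_n,y_n\to z\in\ol X$, and suppose that $\tau_{x_n}(g_0,g_1)\le1$. Each $\tilde e_i(z)$
is represented by a non-zero regular function on the smooth irreducible variety $\bG\times\bG$. Its zero set is therefore
nowhere dense in $G\times G$. Perturb $(g_2,g_3)$, keeping the sequence straight, so that none of these functions
vanishes at $(g_2,g_3)$.

\medskip

For large $n$, the functions $\tilde e_i(x_n)$ and $\tilde e_i(y_n)$ have the same sign at $(g_2,g_3)$, for every $i$. By
Lemma~\ref{l:monotone}, $\tau_{x_n}(g_2,g_3)\le1$. Hence $\tau_{y_n}(g_2,g_3)\le1$, and the same lemma gives
$\tau_{y_n}(g_4,g_5)\le1$. So $\ol X$ is adapted. \qed

\section{Verification of properness and cocompactness} \label{s:verif}

Fix an adapted compactification $\ol X$. We work with families of homomorphisms, in order to prove (i) and (iii) at once.

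\ssec{The domain of discontinuity of a family}

\sssec{}

Let $B$ be a point or a compact interval, and let $\rho_b$, $b\in B$, be a continuous family of $N$-straight homomorphisms.
Let $\Gamma$ act on $B\times\ol X$ by $\gamma(b,z)=(b,\rho_b(\gamma)z)$.

\medskip

Let $\CD_k\subset B\times X$ be the set whose fiber over $b$ is the set $D_k$ attached to $\rho_b$. Let
$Z_k\subset B\times\ol X$ be the closure of $(B\times X)\setminus\CD_k$. The $Z_k$ form a decreasing sequence of compact sets.

\begin{lem} \label{l:key}
There is a $k\ge4$ such that the closure $\ol{\CD_4}$ of $\CD_4$ in $B\times\ol X$ is disjoint from $Z_k$.
\end{lem}

\begin{proof}
Otherwise, some $(b,z)\in\ol{\CD_4}$ lies in all the $Z_k$. Choose points $(b_n,x_n)\in\CD_4$ and
$(b'_n,y_n)\in(B\times X)\setminus\CD_n$ converging to $(b,z)$. For each $n$ choose an $n$-path starting at $1$ which
shows that $(b'_n,y_n)\notin\CD_n$. Along a subsequence, the initial terms $p_0,\dots,p_{13}$ of these paths do not depend
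on $n$.

\medskip

Set $g_i=\rho_b(p_{6+i})$ for $0\le i\le5$. This sequence is straight. As straightness is an open condition, for large $n$
so are the sequences
$$\rho_{b_n}(p_4),\ \rho_{b_n}(p_5),\ g_0,\ g_1\qquad\text{and}\qquad g_4,\ g_5,\ \rho_{b'_n}(p_{12}),\ \rho_{b'_n}(p_{13}).$$
Lemma~\ref{l:monotone} now gives $\tau_{x_n}(g_0,g_1)\le1$ and $\tau_{y_n}(g_4,g_5)\ge4^{n-12}$. This is impossible, since
$\ol X$ is adapted.
\end{proof}

\begin{prop} \label{p:domain}
The set $\Omega_B:=\Gamma\cdot\ol{\CD_4}$ is open in $B\times\ol X$ and contains $B\times X$. The action of $\Gamma$ on it is
proper and cocompact.
\end{prop}

\begin{proof}
Cocompactness is clear, and $B\times X\subset\Omega_B$ by Proposition~\ref{p:fund}(ii). Take $k$ as in Lemma~\ref{l:key}, and
let $\CU$ be the complement of $Z_k$. This is an open neighborhood of $\ol{\CD_4}$ with $\CU\cap(B\times X)\subset\CD_k$. Let
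$\Sigma\subset\Gamma$ be the finite set of elements of length less than $(2k+3)N$.

\medskip

The two parts of Proposition~\ref{p:fund} show that $\CD_k\subset\Sigma\cdot\CD_4$. Since $B\times X$ is dense, we get
$\CU\subset\Sigma\cdot\ol{\CD_4}$. Therefore $\Omega_B=\Gamma\cdot\CU$, which is open.

\medskip

If $\CU\cap\gamma\,\CU$ is non-empty, then it meets $B\times X$, so $\gamma\in\Sigma$ by Proposition~\ref{p:fund}(i). Every
compact subset of $\Omega_B$ is covered by finitely many translates of $\CU$. Hence the action is proper.
\end{proof}

\ssec{End of the proof of Theorem~\ref{t:main}}

Let $\rho$ be $E$-Anosov. By Corollary~\ref{c:straight}, we can fix $N$ such that $\rho$ is $N$-straight.

\sssec{}

Point (i) is Proposition~\ref{p:domain} in the case where $B$ is a point.

\sssec{}

If $\Gamma$ is torsion-free, it acts freely on $\Omega$. For $\K=\R$, the quotient $\Gamma\backslash\Omega$ is a compact manifold
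with corners whose interior is $\Gamma\backslash X$. For $\K=\C$, the same is true of the real oriented blow-up of
$\Gamma\backslash\Omega$ along its boundary divisor. Rounding the corners proves (ii).

\sssec{}

The space $\Hom(\Gamma,G)$ is a real algebraic set, so it is locally connected by semialgebraic paths. By Puiseux's theorem,
such a path is piecewise smooth after reparametrization. Since $N$-straightness is open, for (iii) it suffices to conjugate
$\rho_0$ to $\rho_1$ for a smooth family $\rho_b$ of $N$-straight homomorphisms over $B=[0,1]$.

\medskip

By Proposition~\ref{p:domain}, there is a smooth compactly supported function $f\ge0$ on $\Omega_B$ whose $\Gamma$-translates
sum to $1$. The vector field
$$\sum_{\gamma\in\Gamma}\gamma_*(f\cdot\partial_b)$$
on $\Omega_B$ is $\Gamma$-invariant and projects to $\partial_b$. It is tangent to the product of $B$ with each local branch
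of $\ol X\setminus X$, because every $\gamma_*\partial_b$ is. By cocompactness, its integral curves extend over all of $B$. By
tangency, those that meet $B\times X$ stay in $B\times X$. So its flow gives a $\Gamma$-equivariant diffeomorphism
$\{0\}\times X\to\{1\}\times X$. \qed

\appendix

\section{Proof of Proposition~\ref{p:adapted} for $\K=\C$} \label{s:complex}

A complex compactification does not record the signs of real polynomials. However, only the order of magnitude of $\tau$
matters, and this can be expressed in an algebraically closed valued field.

\ssec{The relation $R(x)$}

\sssec{}

Fix a non-principal ultrafilter on $\mathbb N$. In this appendix the words ``limit'', ``bounded'' and ``almost all'' refer to
it. The ultrapower $\F$ of $\C$ is an algebraically closed field. The bounded sequences form a valuation ring
$\CO\subsetneq\F$ with residue field $\C$. For sequences of positive reals, write $s\preceq t$ if $s_n/t_n$ is bounded.

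\medskip

A \emph{lift} of $\bar\phi\in\PP(E^*)$ is a sequence $\phi=(\phi_n)$ in $\PP(E^*)$ with limit $\bar\phi$. For a sequence
$x=(x_n)$ in $X$, write $c_\phi(p,x)$ for the sequence $c_{\phi_n}(p,x_n)$, and similarly for $T_x$ and $\tau_x$. By
\eqref{e:reverse}, changing $p\in G$ changes $c_\phi(p,x)$ by a bounded factor.

\sssec{}

Let $R(x)\subset\PP(E^*)\times\PP(E^*)$ be the set of pairs $(\bar\phi,\bar\psi)$ with the following property: for every lift
$\psi$ of $\bar\psi$ there is a lift $\phi$ of $\bar\phi$ such that $c_\phi(1,x)\preceq c_\psi(1,x)$.

\medskip

The base point $1$ can be replaced here by any other. It follows that $R(gx)$ is the translate of $R(x)$ by $g$, for every
$g\in G$.

\begin{lem} \label{l:QE}
There exist a dense Zariski open subset $U\subset X$ and invertible regular functions $f_1,\dots,f_m$ on $U$ such that for a
sequence $x$ in $U$, the set $R(x)$ depends only on the points $\lim f_i(x_n)\in\PP^1(\C)$.
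\end{lem}

\begin{proof}
Regard $x$ as a point of $\bX(\F)$. The relation $c_\phi(1,x)\preceq c_\psi(1,x)$ says that for every $g\in\bG(\F)$ over $x$
there is a $g'\in\bG(\F)$ over $x$ with $c_\phi(1,g)\preceq c_\psi(1,g')$. After clearing denominators, the latter takes the form
$\|u\|\preceq\|u'\|$, where $u,u'$ are tensors depending polynomially on $\phi,\psi,g,g'$. This means that the coordinates of $u$
lie in the $\CO$-module generated by those of $u'$. So the condition $(\bar\phi,\bar\psi)\in R(x)$ is a first-order formula in the
valued field $\F$, with parameters in $\C$.

\medskip

By \cite[Theorem 2.1.1]{HHM}, algebraically closed valued fields admit elimination of quantifiers in the following language. It
has sorts for the field, the value group and the residue field, and it contains the valuation and the map $\operatorname{Res}(a,b)$,
equal to the residue of $a/b$ if $a/b\in\CO$, and to $0$ otherwise.

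\medskip

Restrict to an affine chart of $\bX$ and eliminate quantifiers. The resulting formula involves $x$ only through the vanishing of
finitely many regular functions on the chart, comparisons between the valuations of monomials in them, and residues of their
ratios. Discard the functions that are identically zero, let $U$ be the locus where the others are invertible, and let the $f_i$ be
the ratios of the functions and monomials that occur.
\end{proof}

\ssec{The compactification}

\sssec{}

Write $f_i=P_i/P'_i$, where $P_i,P'_i$ are homogeneous polynomials on $V$ of the same degree. Define equivariant maps
$$Q_i:V\to\C[\bG]^{\oplus2},\qquad Q_i(v)(g):=\big(P_i(g^{-1}v),\,P'_i(g^{-1}v)\big).$$
They take values in finite-dimensional subrepresentations. Apply Sect.~\ref{sss:resolve}, and set $\ol X=\bY(\C)$.

\begin{lem} \label{l:same R}
If two sequences $x,y$ in $X$ have the same limit $z\in\ol X$, then $R(x)=R(y)$.
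\end{lem}

\begin{proof}
Represent $e_i(z)$ by a non-zero pair $(a_i,a'_i)$ of regular functions on $\bG$. By Baire's theorem, there is a $g\in G$ such
that $(a_i(g),a'_i(g))\ne(0,0)$ for all $i$, and $g^{-1}x_n,\,g^{-1}y_n\in U$ for all $n$. Then $f_i(g^{-1}x_n)$ and
$f_i(g^{-1}y_n)$ both tend to $[a_i(g):a'_i(g)]$. By Lemma~\ref{l:QE}, $R(g^{-1}x)=R(g^{-1}y)$, whence $R(x)=R(y)$.
\end{proof}

\sssec{}

Let us show that $\ol X$ is adapted. Let $x,y$ have the same limit, let $p,q,r$ be straight, and suppose that
$\tau_{x_n}(p,q)\le1$ for all $n$. In view of Lemma~\ref{l:monotone}, it suffices to prove that $\tau_y(q,r)\preceq1$.

\medskip

Choose $\phi'_n\in\CK(p,q)$ and $\psi_n\in\CK(r,q)$ such that
$$c_{\phi'}(1,x)\preceq T_x(p,q),\qquad c_\psi(1,y)\preceq T_y(r,q).$$
Denote their limits by $\bar\phi$ and $\bar\psi$. By straightness, $\bar\phi\in\CK^\circ(q,r)$ and $\bar\psi\in\CK^\circ(q,p)$.

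\medskip

For any lift $\psi'$ of $\bar\psi$, almost all $\psi'_n$ lie in $\CK(q,p)$. Hence
$$c_{\phi'}(1,x)\preceq T_x(p,q)\preceq T_x(q,p)\preceq c_{\psi'}(1,x).$$
Thus $(\bar\phi,\bar\psi)\in R(x)$. By Lemma~\ref{l:same R}, $(\bar\phi,\bar\psi)\in R(y)$, so there is a lift $\phi$ of $\bar\phi$
with $c_\phi(1,y)\preceq c_\psi(1,y)$. Almost all $\phi_n$ lie in $\CK(q,r)$, and we conclude that
$$T_y(q,r)\preceq c_\phi(1,y)\preceq c_\psi(1,y)\preceq T_y(r,q),$$
as required. \qed

\end{document}
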